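\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}

\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\M{\overline{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nef}{Nef}

\begin{document}

\title[Fulton's question for root systems]
{On Fulton's question for the moduli spaces associated with root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli space $\M_{0,n+2}$ is the case $R=A_n$ of the minimal
wonderful model $\M(R)$ of a root system $R$. In types $B$ and $C$
this variety parametrises stable rational curves with an involution
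and dominates a generalised Losev-Manin space of Batyrev and Blume.
We answer Fulton's question about curves for all irreducible root
systems not of type $A$: the one-dimensional boundary strata generate
the cone of curves of $\M(R)$ if and only if $R$ has rank at most
three. In rank at least seven this cone has infinitely many extremal
rays.
\end{abstract}

\maketitle

\section*{Introduction}

The moduli spaces $\overline{L}_n$ of Losev and Manin \cite{LM00} are
toric varieties, so their cones of curves are generated by the
one-dimensional boundary strata. Fulton asked whether the same is true
for the spaces $\M_{0,n+2}$ that dominate them. The positive answer
became known as the F-conjecture, and by \cite{GKM02} it would
determine the ample cones of all $\M_{g,n}$. It holds for $\M_{0,n}$
if $n\leq 8$ (\cite{KM13}, \cite{FM25}). Alexeev \cite{Al26a} has
recently disproved it over $\C$; his explicit counterexample has more
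than $2^{2^{1279}}$ marked points. In positive characteristic he found
much smaller counterexamples, which do not lift to characteristic zero
\cite{Al26b}.

Losev and Manin raised the problem of extending their theory to other
root systems. Batyrev and Blume \cite{BB11b} treated the toric side:
the toric varieties $X(B_n)$ and $X(C_n)$ of Weyl chambers are moduli
spaces of pointed chains of projective lines with an involution. The
counterpart of $\M_{0,n}$ for a root system $R$ is the minimal
wonderful model $\M(R)$ of De Concini and Procesi \cite{DP95}. We have
$\M(A_n)=\M_{0,n+2}$, whereas $\M(B_n)=\M(C_n)$ parametrises pointed
trees of projective lines with an involution and maps birationally
onto $X(B_{n-1})$. Fulton's question makes sense for all these
varieties. This paper answers it for every irreducible root system
that is not of type $A$.

For such a root system {\sl the cone of curves of $\M(R)$ is generated
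by the one-dimensional strata if and only if the rank of $R$ is at most
three} (theorem \ref{thm:fulton}). In type $B$ the first counterexample
lies on a threefold. It is the family of projective lines with
parameter $t$ and marked points
\[
0,\quad\infty,\quad\pm(1+t),\quad\pm(1-t),\quad\pm(1-\sqrt{-3}\,t),
\quad\pm(t+\sqrt{-3}).
\]
The reason is the same in all types. A root subsystem $D_4$ determines
four real lines in $\P^3$ whose two common transversals are not real.
This yields a divisor that is nonnegative on every irreducible curve
defined over $\R$, in particular on the strata, but is not nef.

In higher rank the statement cannot be repaired by adding finitely
many curves to the strata: {\sl if $R$ is not of type $A$ and has rank
at least seven, then the cone of curves of $\M(R)$ has infinitely many
extremal rays} (theorem \ref{thm:nonpolyhedral}). Thus the nef cone
fails to be polyhedral already for the six-dimensional moduli space of
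curves with involution and seven pairs of marked points. For the proof
we isolate two conics defined over $\Q(\sqrt5)$ by means of a root
subsystem $D_6$. One further dimension produces rational elliptic
surfaces over these conics, and we recover their nef cone from that of
$\M(R)$.

Several ingredients come from earlier work on $\M_{0,n}$. Castravet and
Tevelev \cite{CT12} obtained rigid curves from the Hesse configuration
as fibres of products of forgetful maps. Pixton \cite{Pi13} used block
designs to construct divisors. Pairs of opposite sections that collide
according to a Paley conference matrix occur in \cite{Al26b}, and they
suggested our conics. Curves of genus one on rational surfaces were used
in \cite{CLTU23} to show that effective cones are not polyhedral.

Our results give no new bound in type $A$ (see remark \ref{rem:typeA}),
and they leave open whether the cone of curves is polyhedral in ranks
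four, five and six. We work over $\C$ throughout.

\medskip

{\bf Outline of the paper.} Section \ref{sec:models} recalls the
varieties $\M(R)$ and the divisor classes that we need. Section
\ref{sec:moduli} explains the modular meaning of $\M(B_n)$ and its
relation to $X(B_{n-1})$. Sections \ref{sec:rank3} and \ref{sec:D4}
contain the positive and the negative part of the answer to Fulton's
question. The two conics are constructed in section \ref{sec:D6}, and
section \ref{sec:rank7} deals with root systems of rank at least seven.

\section{The varieties $\M(R)$}
\label{sec:models}

Let $R$ be an irreducible reduced root system and $E$ the $\Q$-vector
space that it spans. We call a nonzero subspace $U\subseteq E$
{\sl irreducible} if it is spanned by roots and the root system
$U\cap R$ is irreducible. Equivalently, $U$ is spanned by a set of roots
that cannot be divided into two nonempty mutually orthogonal subsets.
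Let $\P_U$ be the projective space of lines in $\Hom_\Q(U,\C)$, so that
the elements of $U$ are linear forms on $\P_U$.

\begin{defi}
Let $M^\circ(R)\subseteq\P_E$ be the complement of the hyperplanes
defined by the roots. The variety $\M(R)$ is the closure of the image
of $M^\circ(R)$ in the product $\prod_U\P_U$ over all irreducible
subspaces $U$. We write $p_U\colon\M(R)\to\P_U$ for the projections and
$h_U$ for the class of $p_U^*\O(1)$.
\end{defi}

We use the following facts from \cite[\S\S3--4]{DP95}. The variety
$\M(R)$ is smooth and projective, and the complement of $M^\circ(R)$ is
a divisor with simple normal crossings. Every nonempty intersection of
components of this divisor is irreducible. The variety, the boundary
components and the morphisms $p_U$ are defined over $\Q$.

\begin{defi}
An {\sl F-curve} is a one-dimensional intersection of boundary
components of $\M(R)$. If $R$ has rank two, we regard $\M(R)=\P^1$
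itself as an F-curve.
\end{defi}

In particular, every F-curve is an irreducible curve stable under
complex conjugation. By the {\sl cone of curves} of a projective variety
$X$ we mean the closed cone generated by the numerical classes of curves
in $X$. Its dual is the nef cone $\Nef(X)$. From now on curves are
assumed to be irreducible.

\begin{lemma}\label{le:basic}
Let $U\subsetneq W$ be irreducible subspaces and $\Lambda\subset\P_W$
the linear subspace on which $U$ vanishes.
\begin{enumerate}
\item For any $x\in\M(R)$, the restriction of $p_W(x)$ to $U$ either is
zero or represents $p_U(x)$.
\item The scheme $p_W^{-1}(\Lambda)$ is an effective Cartier divisor of
class $h_W-h_U$.
\item Every curve in $\P_W$ is the image of a curve in $\M(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The morphism $(p_W,p_U)$ maps $\M(R)$ onto the closure of the graph of
the linear projection $\P_W\dashrightarrow\P_U$. This closure is the
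blow-up of $\P_W$ along $\Lambda$, which gives (1) and (2). Statement
(3) holds for any surjective morphism of projective varieties.
\end{proof}

We will also need a standard property of nef cones.

\begin{lemma}\label{le:relative}
Let $N$ be a base point free divisor on a projective variety $X$, and
let $\Nef(X;N)$ be the cone of real divisor classes that are nonnegative
on all curves $\Gamma$ with $N\cdot\Gamma=0$. If $\Nef(X)$ is
polyhedral, then $\Nef(X;N)=\Nef(X)+\R N$, and so this cone is
polyhedral as well.
\end{lemma}
\begin{proof}
Clearly $\Nef(X)+\R N\subseteq\Nef(X;N)$. Let $D\in\Nef(X;N)$, and let
$A$ be an ample real class such that $D+A$ is rational. Then $D+A$ is
ample on each fibre of the morphism defined by $N$. Hence $D+A+mN$ is
ample for large $m$ (see \cite[1.7]{La04}). As $A$ can be taken
arbitrarily small, $D$ lies in the closure of $\Nef(X)+\R N$. The latter
cone is polyhedral, hence closed.
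\end{proof}

\section{Pointed trees of projective lines with involution}
\label{sec:moduli}

Let $u_1,\ldots,u_n$ be an orthonormal basis of $E$. The root system
$D_n$ consists of the vectors $\pm u_i\pm u_j$ for $i\neq j$. Adding the
vectors $\pm u_i$ gives $B_n$, and adding $\pm2u_i$ gives $C_n$. The
last two root systems have the same irreducible subspaces, so
$\M(B_n)=\M(C_n)$.

Recall that $\M(A_{m-1})=\M_{0,m+1}$ (\cite{Ka93}, \cite{DP95}). Here
one marked point is placed at $\infty$, and the roots are the
differences $x_a-x_b$ of the affine coordinates of the other $m$ points.

\begin{prop}\label{prop:moduli}
Let $n\geq2$. The variety $\M(B_n)$ is the closure in $\M_{0,2n+2}$ of
the set of pointed curves $(\P^1;0,\infty,\pm u_1,\ldots,\pm u_n)$.
There is a birational morphism $\M(B_n)\to X(B_{n-1})$.
\end{prop}
\begin{proof}
Index the coordinates for $A_{2n}$ by $J=\{0,\pm1,\ldots,\pm n\}$. The
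irreducible subspaces for $A_{2n}$ are the spaces
$U_I=\langle x_a-x_b\:|\:a,b\in I\rangle$ for $I\subseteq J$,
$|I|\geq2$. Substitute $x_0=0$ and $x_{\pm i}=\pm u_i$. If $I$ contains
$0$ or a pair $\{i,-i\}$, then the image of $U_I$ is spanned by those
$u_j$ for which $j\in I$ or $-j\in I$. Otherwise the image is spanned by
a root subsystem of type $A_{|I|-1}$. The spaces obtained in this way
are exactly the irreducible subspaces for $B_n$. So the substitution
induces a closed embedding of the product of projective spaces for $B_n$
into that for $A_{2n}$, and the first statement follows.

In the coordinate $w=(u_n+x)/(u_n-x)$ the points $-u_n,u_n,0$ become
$0,\infty,1$, and the involution $x\mapsto-x$ becomes $w\mapsto w^{-1}$.
The functions $w(u_1),\ldots,w(u_{n-1})$ define an open embedding of
$M^\circ(B_n)$ into the torus of $X(B_{n-1})$. Up to inversion, the
characters given by the roots of $B_{n-1}$ are $w(u_i)/w(0)$ and
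$w(u_i)/w(\pm u_j)$. These are cross-ratios of marked points, so they
extend to morphisms $\M(B_n)\to\P^1$. By \cite[1.2]{BB11a} the same
characters embed $X(B_{n-1})$ into a product of projective lines.
\end{proof}

Thus the points of $\M(B_n)$ are stable rational curves with an
involution that fixes two marked points and interchanges the others in
pairs. The morphism of proposition \ref{prop:moduli} is the analogue in
type $B$ of $\M_{0,n+2}\to\overline{L}_n$.

\section{Root systems of rank three}
\label{sec:rank3}

\begin{prop}\label{prop:B3}
The cone of curves of $\M(B_3)=\M(C_3)$ is generated by F-curves.
\end{prop}
\begin{proof}
The surface $\M(B_3)$ is the blow-up of $\P^2$ in the four {\sl sign
points} $(1:\pm1:\pm1)$ and the three coordinate points. The F-curves
are the seven exceptional curves and the strict transforms of the nine
root lines. Each of the six lines $u_i=\pm u_j$ contains two sign points
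and one coordinate point.

The sum of the strict transforms of these six lines and the exceptional
curves over the sign points has class $-2K$, where $K$ is the canonical
class. As $-K$ is nonnegative on the components of this sum, it is nef.
Since $K^2=2$, we have a weak del Pezzo surface of degree two. Its cone
of curves is generated by $(-1)$-curves and $(-2)$-curves
\cite[\S3]{DJT08}. By the list of their classes \cite[8.2]{Do12}, such a
curve either is exceptional, or it comes from a line through at least
two of the seven points, a conic through at least five, or a cubic
through all seven that is singular at one of them.

Any two of the seven points lie on a root line. Any five contain three
collinear points. Indeed, if only two of the five are sign points, then
all coordinate points are among them; and the three lines joining three
sign points pass through three different coordinate points. So no conic
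occurs. A cubic as above would have intersection number at least four
with a line $u_i=\pm u_j$ through its singular point, which is
impossible.
\end{proof}

\section{Root systems containing $D_4$}
\label{sec:D4}

In this section we assume that $R$ contains a root subsystem
$D_4=\{\pm u_i\pm u_j\}$. Its span $W$ is an irreducible subspace, and
$\P_W=\P^3$ has the coordinates $u_1,\ldots,u_4$.

\begin{con}\label{con:D4}
Consider the following four lines in $\P_W$:
\[
\begin{array}{ll}
\ell_1:\;\; u_2=-u_3=u_4,&\qquad\ell_2:\;\; u_1=-u_3=-u_4,\\
\ell_3:\;\; u_1=-u_2=u_4,&\qquad\ell_4:\;\; u_1=u_2=u_3.
\end{array}
\]
They are pairwise disjoint, because the equations of any two of them
include $u_a=u_b$ and $u_a=-u_b$ for some $a\neq b$, and then all
coordinates vanish. The space $U_j\subset W$ of equations of $\ell_j$ is
spanned by a root subsystem of type $A_2$, so it is irreducible. We put
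$h=h_W$, $h_j=h_{U_j}$ and $\Delta_j=p_W^{-1}(\ell_j)$. By lemma
\ref{le:basic} the divisor $\Delta_j$ has class $h-h_j$. We define
\[
D\;=\;h_1+h_2+h_3+h_4-h\;=\;3h-\Delta_1-\Delta_2-\Delta_3-\Delta_4.
\]
\end{con}

\begin{lemma}\label{le:transversals}
There are exactly two lines $T_+,T_-$ that meet all of
$\ell_1,\ldots,\ell_4$. They are interchanged by complex conjugation.
\end{lemma}
\begin{proof}
Such a line joins a point $(a:a:a:b)$ of $\ell_4$ to a point
$(c:-c:d:c)$ of $\ell_3$. It meets $\ell_2$ if and only if the forms
$u_1+u_3$ and $u_1+u_4$ are linearly dependent on it, and it meets
$\ell_1$ if and only if the same holds for $u_2+u_3$ and $u_2-u_4$.
These two conditions read
\[
4ac=(a+b)(c+d),\qquad 4ac=(a-b)(c-d).
\]
They are equivalent to $ad+bc=0$ and $bd=3ac$. If $a=0$, then $b\neq0$
and so $c=d=0$, which is impossible. Likewise $c\neq0$. We may therefore
take $a=c=1$, and the solutions are $b=-d=\pm\sqrt{-3}$.
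\end{proof}

\begin{prop}\label{prop:negative}
A curve $\Gamma\subset\M(R)$ satisfies $D\cdot\Gamma<0$ if and only if
$p_W(\Gamma)$ is one of the lines $T_+,T_-$.
\end{prop}
\begin{proof}
Suppose that $p_W(\Gamma)=T_\pm$. The projection from $\ell_j$ is
constant on $T_\pm$. So $h_j\cdot\Gamma=0$ for all $j$, and
$D\cdot\Gamma=-h\cdot\Gamma<0$.

Conversely, let $D\cdot\Gamma<0$ and $Z=p_W(\Gamma)$. As the classes
$h_j$ are nef, we have $h\cdot\Gamma>0$, so $Z$ is a curve. If
$Z=\ell_j$, then $\Gamma$ is disjoint from $\Delta_i$ for $i\neq j$, and
$D\cdot\Gamma=(2h+h_j)\cdot\Gamma>0$. Hence $Z$ is none of the lines
$\ell_j$.

For $k=3,4$ let $Q_k$ be the smooth quadric that contains
$\ell_1,\ell_2,\ell_k$. Then $p_W^*Q_k-\Delta_1-\Delta_2-\Delta_k$ is an
effective divisor supported in $p_W^{-1}(Q_k)$. Its class is $D-h_4$ for
$k=3$ and $D-h_3$ for $k=4$, so it has negative degree on $\Gamma$.
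Therefore $Z\subset Q_3\cap Q_4$.

Let $x$ be a point of $Z$ outside $\ell_1\cup\ell_2$. The line through
$x$ that meets $\ell_1$ and $\ell_2$ has three points in common with
$Q_k$. So it lies on $Q_k$, in the ruling opposite to that of
$\ell_1,\ell_2,\ell_k$, and it meets $\ell_k$. This holds for $k=3$ and
$k=4$, so $x\in T_+\cup T_-$.
\end{proof}

\begin{thm}\label{thm:fulton}
Let $R$ be an irreducible root system that is not of type $A$. Then the
cone of curves of $\M(R)$ is generated by F-curves if and only if $R$
has rank at most three. In rank at least four it is not even generated
by all the curves that are stable under complex conjugation.
\end{thm}
\begin{proof}
In rank two there is nothing to show, and rank three is proposition
\ref{prop:B3}. In rank at least four $R$ contains a root subsystem
$D_4$. This is clear for $B_n$, $C_n$ and $D_n$. For $E_6,E_7,E_8$ it
can be read off the Dynkin diagram, and for $F_4$ we take the long
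roots.

So we have the divisor $D$ of construction \ref{con:D4}. If a curve is
stable under complex conjugation, then so is its image under $p_W$. By
lemma \ref{le:transversals} and proposition \ref{prop:negative}, $D$ is
nonnegative on all such curves, and in particular on the F-curves. But
by lemma \ref{le:basic}\,(3) there is a curve with image $T_+$, and $D$
is negative on it.
\end{proof}

\begin{ex}
For $R=B_4$ the line $T_+$ has the parametrisation
\[
(u_1:u_2:u_3:u_4)=(1+t:1-t:1-\sqrt{-3}\,t:t+\sqrt{-3}).
\]
It lies in no root hyperplane. Its strict transform in $\M(B_4)$ is the
family of pointed curves in the introduction, and $D$ has degree $-1$ on
it.
\end{ex}

\begin{rem}\label{rem:typeA}
In this example the nine functions $0,\pm u_1,\ldots,\pm u_4$ form a
Hesse configuration in the plane of linear polynomials in $t$. A family
given by linear polynomials always has a class in the cone of F-curves
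of $\M_{0,m}$ \cite[Remark 3.12]{Al26a}. So our curve is not a
counterexample in $\M_{0,10}$, and the restriction to curves with
involution is essential.
\end{rem}

\section{Root systems containing $D_6$}
\label{sec:D6}

Now we assume that $R$ contains a root subsystem $D_6$, and we change
the notation of the previous section accordingly. Let
$W=\langle u_1,\ldots,u_6\rangle$ be its span, $h=h_W$, and
$v_1,\ldots,v_6$ the dual basis of $V=\Hom_\Q(W,\C)$.

\begin{con}\label{con:D6}
Let $\chi$ be the quadratic character modulo $5$. We define a symmetric
matrix $S=(s_{ij})$, the Paley conference matrix of order six, by
\[
s_{ij}=\chi(i-j),\qquad s_{i6}=s_{6i}=1,\qquad s_{66}=0
\qquad(1\leq i,j\leq5).
\]
It acts on $V$ and satisfies $S^2=5$. For $j=1,\ldots,5$ let
$\ell_j\subset\P_W=\P^5$ be the line spanned by $v_j$ and $Sv_j$. The
space $U_j\subset W$ of its equations is spanned by the roots
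$s_{ij}u_i-s_{kj}u_k$ with $i,k,j$ distinct. These form a root subsystem
of type $A_4$, so $U_j$ is irreducible. We put
$\Delta_j=p_W^{-1}(\ell_j)$ and
\[
N_k\;=\;2h-\sum_{j\neq k}\Delta_j,\qquad
N\;=\;\sum_{k=1}^5N_k\;=\;10h-4\sum_{j=1}^5\Delta_j.
\]
\end{con}

Let $V_\pm\subset V$ be the eigenspaces of $S$ for the eigenvalues
$\pm\sqrt5$. Put $\zeta=e^{2\pi\sqrt{-1}/5}$ and
$f_k=\sum_{i=1}^5\zeta^{-ik}v_i$ for $-2\leq k\leq2$. For $k\neq0$ the
evaluation of the Gauss sum gives $Sf_k=\chi(k)\sqrt5\,f_k$. We have
$Sf_0=5v_6$, so both components $f_0^\pm\in V_\pm$ of $f_0$ are nonzero.
Thus $f_{-1},f_0^+,f_1$ is a basis of $V_+$, and $f_{-2},f_0^-,f_2$ is a
basis of $V_-$. We denote the corresponding coordinates by
$a=(a_{-1},a_0,a_1)$ and $b=(b_{-2},b_0,b_2)$.

The line $\ell_j$ is spanned by the two components of
$5v_j=\sum_k\zeta^{jk}f_k$, which are
\[
(\zeta^{-j},1,\zeta^j)\in V_+\qquad\text{and}\qquad
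(\zeta^{-2j},1,\zeta^{2j})\in V_-.
\]
So the five lines are pairwise disjoint. They meet the planes $\P(V_+)$
and $\P(V_-)$ in five distinct points of the smooth conics
\[
Z_+:\;\; b=0,\;\;a_0^2=a_1a_{-1},\qquad\quad
Z_-:\;\; a=0,\;\;b_0^2=b_2b_{-2}.
\]
An automorphism of $\C$ that changes the sign of $\sqrt5$ preserves each
$\ell_j$ and interchanges the two planes. Hence it interchanges $Z_+$
and $Z_-$.

\begin{lemma}\label{le:bpf}
The divisors $N_k$ are base point free, and hence so is $N$.
\end{lemma}
\begin{proof}
Fix $k$. In each of the planes $\P(V_\pm)$ the lines $\ell_j$,
$j\neq k$, cut out four points no three of which are collinear. Choose
an isomorphism $V_+\cong V_-$ that matches these points. Then
$V\cong\C^3\otimes\C^2$, and the four lines become the fibres of the
Segre variety $\P^2\times\P^1\subset\P^5$ over four points of $\P^2$.
These points are the complete intersection of two conics.

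The ideal of the Segre variety is generated by quadrics, and every
section of $\O(2,2)$ is the restriction of a quadric. So the ideal sheaf
of the union of the four lines is generated by quadrics. As the lines
are disjoint, its inverse image on $\M(R)$ is the ideal sheaf of
$\sum_{j\neq k}\Delta_j$.
\end{proof}

\begin{lemma}\label{le:quadrics}
A point of $\P^5$ that lies on all quadrics through
$\ell_1,\ldots,\ell_5$ lies on one of these lines or on $Z_+\cup Z_-$.
\end{lemma}
\begin{proof}
The following equations hold on the five lines:
\[
\begin{array}{lll}
a_0^2=a_1a_{-1},\quad&a_1b_0=a_{-1}b_2,\quad&a_0b_2=a_{-1}b_{-2},\\[1mm]
b_0^2=b_2b_{-2},\quad&a_{-1}b_0=a_1b_{-2},\quad&a_0b_{-2}=a_1b_2.
\end{array}
\]
A solution with $a=0$ or $b=0$ lies on $Z_+\cup Z_-$, so let $a\neq0$
and $b\neq0$. If $a_0=0$, then exactly one of $a_1,a_{-1}$ vanishes, and
the four bilinear equations give $b=0$. Therefore $a=a_0(t^{-1},1,t)$
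with $a_0,t\neq0$. The equations in the middle column give
$b=b_0(t^{-2},1,t^2)$, and those in the right column give $t^5=1$. So
the point lies on one of the lines.
\end{proof}

\begin{prop}\label{prop:null}
If a curve $\Gamma\subset\M(R)$ satisfies $N\cdot\Gamma=0$, then
$p_W(\Gamma)$ is a point or one of the conics $Z_\pm$. Conversely,
$N\cdot\Gamma=0$ whenever $p_W(\Gamma)=Z_\pm$.
\end{prop}
\begin{proof}
Let $N\cdot\Gamma=0$ and assume that $p_W(\Gamma)$ is a curve, so that
$h\cdot\Gamma>0$. By lemma \ref{le:bpf} we have $N_k\cdot\Gamma=0$ for
all $k$. If $p_W(\Gamma)=\ell_k$, then
$N_k\cdot\Gamma=2h\cdot\Gamma>0$. So $p_W(\Gamma)$ is none of the five
lines. The identity
\[\textstyle
4\,(2h-\sum_j\Delta_j)=N-2h
\]
shows that $2h-\sum_j\Delta_j$ is negative on $\Gamma$. Hence
$p_W(\Gamma)$ lies on every quadric through the five lines, and it is
one of the conics by lemma \ref{le:quadrics}.

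Each line $\ell_j$ meets $Z_\pm$ in one reduced point. So if $\Gamma$
maps onto $Z_\pm$ with degree $e$, then $h\cdot\Gamma=2e$ and
$\Delta_j\cdot\Gamma=e$, which gives $N\cdot\Gamma=0$.
\end{proof}

\section{Root systems of rank at least seven}
\label{sec:rank7}

Let $R$ be irreducible of rank at least seven and not of type $A$. Then
either $R$ contains a root subsystem $D_7$, or $R=E_7$. Let $W'$ be the
span of this root system $D_7$ resp.\ $E_7$. It has the form
$W'=W\oplus\Q z$, where $W$ is spanned by a root subsystem $D_6$ and $z$
is orthogonal to $W$. For $D_7$ we take $z=u_7$. For $E_7$ we choose $z$
such that the roots outside $D_6$ are
\[\textstyle
\pm2z\qquad\text{and}\qquad
\pm z+\frac12\sum_{i=1}^6\varepsilon_iu_i\quad
(\varepsilon_i=\pm1,\;\prod_i\varepsilon_i=1).
\]
We keep the notation of section \ref{sec:D6}. The point
$\ell_j\cap Z_+$ is represented by the real vector
$w_j=Sv_j+\sqrt5\,v_j\in V_+$.

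\begin{con}\label{con:surface}
For $j=1,\ldots,4$ we choose an element $\sigma_j\in W$ as follows. In
the case of $D_7$ we put $\sigma_j=u_6$. In the case of $E_7$ we put
$\sigma_j=\frac12\sum_i\varepsilon_iu_i$, where $\varepsilon_6=-1$,
$\varepsilon_i=s_{ij}$ for $i\neq j,6$, and $\varepsilon_j$ is
determined by $\prod_i\varepsilon_i=1$. The real number
$z_j=\sigma_j(w_j)$ equals $1$ resp.\ $(3\pm\sqrt5)/2$, so it is
nonzero.

In both cases $z-\sigma_j$ and $z+\sigma_j$ are roots, and they are not
orthogonal to the roots $u_6-s_{ij}u_i\in U_j$. Hence the subspaces
\[
U_j^\pm\;=\;U_j\oplus\Q(z\mp\sigma_j)\;\subset\;W'
\]
are irreducible. They define eight lines $\ell_j^\pm$ in
$\P_{W'}=\P^6$. Let $o\in\P^6$ be the point at which $W$ vanishes. The
line $\ell_j^\pm$ does not contain $o$, and the projection from $o$ maps
it isomorphically onto $\ell_j$. We put
$\Delta_j^\pm=p_{W'}^{-1}(\ell_j^\pm)$.

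Let $Q\subset\P(V_+\oplus\C)\subset\P^6$ be the quadric cone over $Z_+$
with vertex $o$. The line $\ell_j^\pm$ meets $\P(V_+\oplus\C)$, and
hence also $Q$, in the single reduced point $q_j^\pm=(w_j:\pm z_j)$. We
define the surface $\Sigma$ as the blow-up of $Q$ in the eight distinct
smooth points $q_j^\pm$.
\end{con}

The Picard group of $\Sigma$ has a basis consisting of the hyperplane
class $H$ and the exceptional curves $e_j^\pm$.

\begin{prop}\label{prop:surface}
The nef cone of $\Sigma$ is not polyhedral.
\end{prop}
\begin{proof}
The points $w_1,\ldots,w_4$ impose independent conditions on conics, so
there is a quadratic form $g$ on $V_+$ with $g(w_j)=z_j^2$ for all $j$.
Let $g'$ be a quadratic form that vanishes at these four points but not
on all of $Z_+$. On $Q$ the equation $g'=0$ defines four rulings, and
$z^2=g$ cuts out the eight reduced points $q_j^\pm$ on them. Hence the
pencil spanned by $z^2-g$ and $g'$ has no base points on $\Sigma$. Its
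class is $f=2H-\sum_j(e_j^++e_j^-)$, and the curves $Y\subset\Sigma$
with $f\cdot Y=0$ are the components of its members.

Choose a nontrivial real relation $\sum_jc_jw_j=0$ and put
\[
\xi\;=\;\sum_{j=1}^4c_jz_j\,(e_j^+-e_j^-).
\]
We claim that $\xi\cdot Y=0$ whenever $f\cdot Y=0$. This is clear if $Y$
is stable under the involution $z\mapsto-z$, which changes the sign of
$\xi$. In particular it holds for the four rulings. Any other $Y$ comes
from a component of a double cover $z^2=g+sg'$ of $Z_+$, where $s\in\C$.
If $Y$ is not stable under the involution, then this cover splits. So
$Y$ is given by $z=\lambda$, where $\lambda$ is a section of
$\O_{Z_+}(1)$, that is, a linear form on $V_+$. We have
$\lambda(w_j)=\pm z_j$, and $Y$ meets $e_j^+$ or $e_j^-$ once, according
to this sign. Therefore
\[
\xi\cdot Y\;=\;\sum_jc_j\lambda(w_j)\;=\;0.
\]

This proves the claim, and so $\xi\in\Nef(\Sigma;f)$. If $\Nef(\Sigma)$
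were polyhedral, then by lemma \ref{le:relative} the class $\xi+mf$
would be nef for some real number $m$. But $f^2=f\cdot\xi=0$, so that
$(\xi+mf)^2=\xi^2=-2\sum_jc_j^2z_j^2<0$. This is impossible for a nef
class.
\end{proof}

With a real class $L=dH-\sum_j(m_j^+e_j^++m_j^-e_j^-)$ on $\Sigma$ we
associate the class
\[
\widetilde L\;=\;d\,h_{W'}-\sum_{j=1}^4
(m_j^+\Delta_j^++m_j^-\Delta_j^-)
\]
on $\M(R)$. It depends linearly on $L$.

\begin{prop}\label{prop:section}
The class $L$ is nef if and only if $\widetilde L\in\Nef(\M(R);N)$ and
\begin{equation}\label{eq:vertical}
m_j^+\geq0,\qquad m_j^-\geq0,\qquad m_j^++m_j^-\leq d
\qquad(j=1,\ldots,4).
\end{equation}
\end{prop}
\begin{proof}
The inequalities (\ref{eq:vertical}) say that $L$ is nonnegative on the
exceptional curves and on the strict transforms of the rulings of $Q$.
We call the other curves of $\Sigma$ {\sl horizontal}.

Let $Y$ be a horizontal curve, and let $\Gamma\subset\M(R)$ be a curve
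that $p_{W'}$ maps with degree $e>0$ onto the image of $Y$ in $Q$. Such
a curve exists by lemma \ref{le:basic}\,(3). Then $p_W(\Gamma)=Z_+$, so
$N\cdot\Gamma=0$ by proposition \ref{prop:null}. The ideal of
$\ell_j^\pm$ restricts on $Q$ to the maximal ideal of $q_j^\pm$, which
gives $\Delta_j^\pm\cdot\Gamma=e\,(e_j^\pm\cdot Y)$. Hence
\begin{equation}\label{eq:degree}
\widetilde L\cdot\Gamma\;=\;e\,(L\cdot Y).
\end{equation}
This shows that the two conditions imply that $L$ is nef.

Conversely, let $L$ be nef. Then (\ref{eq:vertical}) holds. Let
$\Gamma\subset\M(R)$ be a curve with $N\cdot\Gamma=0$. We show that
$\widetilde L\cdot\Gamma\geq0$ in each of the three cases of proposition
\ref{prop:null}.

Suppose that $p_W(\Gamma)$ is a point. By lemma \ref{le:basic}\,(1) we
have $p_W(\Delta_j^\pm)\subseteq\ell_j$, and the lines $\ell_j$ are
disjoint. So there is an index $j$ such that $\Gamma$ does not meet
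$\Delta_i^\pm$ for $i\neq j$. Lemma \ref{le:basic}\,(2) and
(\ref{eq:vertical}) give
\[
\widetilde L\cdot\Gamma\;=\;\big((d-m_j^+-m_j^-)\,h_{W'}
+m_j^+h_{U_j^+}+m_j^-h_{U_j^-}\big)\cdot\Gamma\;\geq\;0.
\]

Suppose that $p_W(\Gamma)=Z_+$. By lemma \ref{le:basic}\,(1), the image
$p_{W'}(\Gamma)$ is either the vertex $o$ or a curve in $Q$ that
projects onto $Z_+$. In the first case $h_{W'}\cdot\Gamma=0$ and
$\Gamma$ meets none of the divisors $\Delta_j^\pm$, so
$\widetilde L\cdot\Gamma=0$. In the second case (\ref{eq:degree})
applies.

Finally, suppose that $p_W(\Gamma)=Z_-$. Apply an automorphism of $\C$
that changes the sign of $\sqrt5$. It transforms $\Gamma$ into a curve
with image $Z_+$. It preserves the degrees of $h_{W'}$ and of the
divisors $\Delta_j^\pm$, since these are defined over $\Q$. So we are in
the previous case.
\end{proof}

\begin{thm}\label{thm:nonpolyhedral}
Let $R$ be one of the root systems $B_n$, $C_n$, $D_n$ with $n\geq7$, or
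$E_7$, or $E_8$. Then the nef cone of $\M(R)$ is not polyhedral, and the
cone of curves of $\M(R)$ has infinitely many extremal rays.
\end{thm}
\begin{proof}
Assume that $\Nef(\M(R))$ is polyhedral. By lemmas \ref{le:bpf} and
\ref{le:relative} the cone $\Nef(\M(R);N)$ is polyhedral as well. Then
proposition \ref{prop:section} describes $\Nef(\Sigma)$ by finitely many
linear inequalities, in contradiction to proposition \ref{prop:surface}.

By duality the cone of curves is not polyhedral either. It is closed and
contains no line, so it is generated by its extremal rays. Hence there
are infinitely many of them.
\end{proof}

\end{document}
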